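\documentclass{amsart}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{Narrow escape through holes of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Brownian particle is reflected in a smooth bounded domain of $\R^d$ and absorbed on a compact set of small capacity. We prove that, from the quasi-stationary distribution, the exit event is described by one electrostatic problem in free space. The mean exit time is the volume divided by a charge, and the law of the exit point is close in total variation to the corresponding equilibrium measure. Nothing is assumed on the shape, number or separation of the holes, and the error bound is optimal for every $d\ge3$. We also treat slits of any codimension and tubes of arbitrary radii in every dimension $d\ge 3$. This proves the higher-dimensional scalings predicted by Carillo, with explicit constants.
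\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The narrow escape problem comes from cell biology \cite{HS}, where a molecule diffuses in a compartment until it finds a small channel or receptor. One asks how long this takes and where the molecule leaves. The quasi-stationary approach \cite{LRS,CLNSV,CLNV,Car} has answered these questions one geometry at a time, by building an approximate eigenfunction for each. Here we answer them for all absorbing sets at once. Section~\ref{s:qsd} describes the model, Section~\ref{s:lit} reviews earlier work, and Section~\ref{s:contrib} summarizes the results.

\subsection{The exit event and the quasi-stationary distribution}\label{s:qsd}
Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain, and let $(X_t)_{t\ge0}$ be the reflected Brownian motion in $\overline\Omega$ with generator $\Delta$. For a compact set $\Gamma\subset\overline\Omega$, the union of the holes, put
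\[
 \tau=\inf\{t>0\mid X_t\in\Gamma\}.
\]
When $\Gamma$ is small, the particle forgets its starting point long before time $\tau$. Its law, conditioned on survival, approaches the quasi-stationary distribution $\nu$, whose density is the principal eigenfunction of the killed process. Under $\PP_\nu$ the time $\tau$ is exponential and independent of $X_\tau$. The exit event is therefore determined by the number $\E_\nu[\tau]$ and the law of $X_\tau$.

\subsection{Hole shapes and earlier work}\label{s:lit}

\step{Spherical holes.}
The mean exit time through a disc in dimension three was analysed rigorously in \cite{CF,NTT}. For finitely many half-balls centred at fixed boundary points, \cite{CLNSV} obtains the mean exit time and the law of the exit hole in all dimensions, with error $\cE_d(c)$. Here $c$ has the order of the total capacity, and
\begin{equation}\label{eq:Ed}
 \cE_2(c)=c,\qquad \cE_3(c)=c\,|\log c|,\qquad \cE_d(c)=c^{1/(d-2)}\quad(d\ge4).
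\end{equation}
The error on the exit probabilities is additive there, and can exceed the probability of a small hole \cite[Remark 1.7]{CLNSV}. For arcs in the plane, expansions to all orders are given in \cite{CLNV}, and deterministic starting points are treated in \cite{DLNN}.

\step{Holes of general shape.}
The main theorem of \cite{Car} gives the mean exit time and the law of the exit hole for finitely many fixed and separated holes. It assumes that each hole has a quasi-mode which is almost constant on it in the uniform norm. This hypothesis is then checked for four shapes in dimension three.

It is classical that a capacity governs the eigenvalue to first order; see \cite{Cou} for closed manifolds and \cite{FNO} for mixed boundary conditions. In \cite{FNO} the capacity is relative to $\Omega$, and it is evaluated by blow-up for sets scaling to a point. General small boundary sets are also considered in \cite{BDV}, where the perturbation is represented through a limiting distribution. For finitely many rescaled patches in dimension three, \cite{LBGHW} derives three-term expansions by matched asymptotics. We are not aware of an earlier total variation estimate for the exit point on general sets, or of an optimal error bound that is uniform in the set.

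\step{Slits and tubes.}
Thin neighbourhoods of closed submanifolds were studied in \cite{ChF}. Slits on a reflecting boundary and holes at the end of thin tubes are treated in \cite{Car} for $d=3$, the tubes under the restriction $(\sum_kr_k)^3=o(\min_kr_k)$ on their radii. The scalings for $d\ge4$ are predicted and tested numerically in \cite[Table 3]{Car}. Finer asymptotics of the mean exit time through a single tube are studied in \cite{LLW,RLL}.

\subsection{Contribution and outline of the paper}\label{s:contrib}
Add to $\Gamma$ its mirror image across $\partial\Omega$, and let $e$ be the equilibrium measure of the resulting set, with total mass $c$. Let $\mu$ be the part of $e$ seen from inside $\Omega$, so that charge lying on $\partial\Omega$ counts for one half, and let $q$ be the mass of $\mu$. Theorem~\ref{thm:main} states that
\[
 \E_\nu[\tau]=\frac{|\Omega|}{q}\bigl(1+O(\cE_d(c))\bigr),\qquad
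 \Bigl\|\PP_\nu(X_\tau\in\cdot)-\frac\mu q\Bigr\|_{\rm TV}=O(\cE_d(c)),
\]
uniformly over all compact sets $\Gamma\subset\overline\Omega$ of small positive capacity.

This removes the quasi-mode hypothesis of \cite{Car}. The holes may be fractal, infinitely many, clustered or moving. The theorem also gives the whole law of the exit point, and its error cannot be improved when $d\ge3$. For separated holes we obtain exit probabilities with a relative error. Table~\ref{tab} lists the results, which include every scaling of \cite[Table 3]{Car} in smooth domains.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{lcc}
\toprule
Hole & Mean exit time & Reference\\
\midrule
Any compact set & $|\Omega|/q$ & Theorem~\ref{thm:main}\\
Half-ball or disc of radius $r$, $d\ge3$ & $2|\Omega|/(\gamma_d\,r^{d-2})$ & Corollary~\ref{cor:sph}\\
Slit along $\Sigma$, codimension $2$, width $w$ & $|\Omega|\,|\log w|/(\pi|\Sigma|)$ & Proposition~\ref{prop:slit}\\
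Slit along $\Sigma$, codimension $m\ge3$, width $wa$ & $2|\Omega|/(\gamma_m w^{m-2}\int_\Sigma a^{m-2})$ & Proposition~\ref{prop:slit}\\
Tube of length $L$ and section $r\mathcal D$, $d\ge3$ & $|\Omega|L/(r^{d-1}|\mathcal D|)$ & Theorem~\ref{thm:tube}\\
\bottomrule
\end{tabular}
\smallskip
\caption{Leading order of $\E_\nu[\tau]$. The constants $\gamma_m$ are given in \eqref{eq:gamma}.}\label{tab}
\end{table}

The proof uses no quasi-mode. We reflect the exact eigenfunction across $\partial\Omega$ and test it against free-space harmonic functions. The defect of the reflection is proportional to the distance to $\partial\Omega$, and we control it by weighted energy estimates. Such estimates are familiar from the perturbation theory of elliptic measure \cite{Dah,FKP}. The point here is to obtain them with no regularity of $\Gamma$.

Section~\ref{s:not} states the general results and Section~\ref{s:proof} proves them. Spherical and slit-like holes are treated in Section~\ref{s:slit}, and tubes in Section~\ref{s:tube}. The appendices contain the flux identity, the classical kernel bounds we use, and some integrals.

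\section{Notation and main results}\label{s:not}

\subsection{Notation}
Let $D$ be a bounded Lipschitz domain; $D=\Omega$ except in Section~\ref{s:tube}. Let $\Gamma\subset\overline D$ be compact and non-polar. Sobolev functions are identified with their quasi-continuous representatives, and ``q.e.'' means outside a polar set. Put
\[
 \lambda=\min\Bigl\{\int_D|\nabla u|^2\ \Big|\ u\in H^1(D),\ u=0\text{ q.e. on }\Gamma,\ \int_Du^2=1\Bigr\}>0.
\]
Let $v\ge0$ be an associated eigenfunction with $\int_Dv=|D|$, and let $\nu=v\,dx/|D|$. By the min-max principle, $v$ is unique once $\lambda$ is below the first nonzero Neumann eigenvalue. The \emph{exit flux} is the measure
\[
 J=\lambda|D|\;\PP_\nu(X_\tau\in\cdot).
\]
We write $\|\cdot\|_{\rm TV}$ for the total variation norm. The following standard fact is proved for general $\Gamma$ in Appendix~\ref{a:flux}.

\begin{lem}\label{lem:flux}
Under $\PP_\nu$, the time $\tau$ is exponential with parameter $\lambda$ and independent of $X_\tau$. The measure $J$ charges no polar set, and for every bounded $\varphi\in H^1(D)$,
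\begin{equation}\label{eq:flux}
 \int_D\nabla v\cdot\nabla\varphi=\lambda\int_Dv\varphi-\int\varphi\,dJ .
\end{equation}
\end{lem}

\subsection{The electrostatic problem}
Let $\delta(x)=\dist(x,\partial\Omega)$. Fix $\delta_0\in(0,1/10)$ such that the nearest-point projection $\pi$ onto $\partial\Omega$ is well defined and smooth on $\{\delta<10\delta_0\}$. On this set, $x^*=2\pi(x)-x$ is the mirror image of $x$. The \emph{double} of $\Gamma$ is
\[
 \hG=\Gamma\cup\{x^*\mid x\in\Gamma,\ \delta(x)\le\delta_0\}.
\]
In particular $\hG=\Gamma$ if $\Gamma\subset\partial\Omega$.

Let $\cB=\{\dist(\cdot,\Omega)<1\}$. Put $\mathcal O=\R^d$ if $d\ge3$, and let $\mathcal O$ be a fixed open disc containing $\overline\cB$ if $d=2$. On $\cB\times\cB$, the Green function of $-\Delta$ in $\mathcal O$ is comparable to $\Phi(|x-y|)$, where
\[
 \Phi(r)=r^{2-d}\quad(d\ge3),\qquad \Phi(r)=1+\log_+(1/r)\quad(d=2).
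\]
Let $\cH$ be the completion of $C_c^\infty(\mathcal O)$ for the norm $\|\nabla\cdot\|_{L^2}$, and let $\cH_0$ be the subspace of functions vanishing q.e. on $\hG$.

Let $e$ be the equilibrium measure of $\hG$ in $\mathcal O$ and $U$ its potential \cite{Lan}. Thus $U\in\cH$ is superharmonic, $0\le U\le1$, $U=1$ q.e. on $\hG$, and $\int\nabla U\cdot\nabla\varphi=\int\varphi\,de$ for $\varphi\in\cH$. Define
\[
 c=\Capa(\hG)=e(\hG)=\int|\nabla U|^2,\qquad
 \mu=e|_{\Omega}+\tfrac12\,e|_{\partial\Omega},\qquad q=\mu(\Gamma).
\]
Since the reflection is bi-Lipschitz, $c$ is comparable to $\Capa(\Gamma)$. Errors are measured by
\begin{equation}\label{eq:theta}
 \theta=\int_0^1M(s)\,ds,\qquad M(s)=\sup_{x\in\cB}\int\Phi\bigl(\max(|x-y|,s)\bigr)\,e(dy).
\end{equation}
Constants denoted by $C$, and those implicit in $O(\cdot)$, depend only on $\Omega$, $\delta_0$ and $\mathcal O$ unless stated otherwise. Since $U\le1$, we have $M(s)\le C\min(1,c\,\Phi(s))$. Hence, for small $c$,
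\begin{equation}\label{eq:thetaE}
 C^{-1}c\le\theta\le C\,\cE_d(c).
\end{equation}

\subsection{From the equilibrium measure to the exit event}

\begin{thm}\label{thm:main}
There are $c_0,C>0$ such that, for every compact set $\Gamma\subset\overline\Omega$ with $0<c\le c_0$, one has $C^{-1}c\le q\le c$ and
\begin{equation}\label{eq:main}
 \|J-\mu\|_{\rm TV}\le Cc\,\theta .
\end{equation}
Consequently,
\begin{equation}\label{eq:main2}
 \Bigl|\frac{q}{|\Omega|}\E_\nu[\tau]-1\Bigr|+\Bigl\|\PP_\nu(X_\tau\in\cdot)-\frac\mu q\Bigr\|_{\rm TV}\le C\theta=O(\cE_d(c)).
\end{equation}
\end{thm}

For $\Gamma\subset\partial\Omega$ this says that $\E_\nu[\tau]\sim2|\Omega|/\Capa(\Gamma)$, and that the exit point follows the normalized equilibrium measure of $\Gamma$.

\begin{prop}[Optimality]\label{prop:opt}
Let $d\ge3$ and let $\Omega$ be the unit ball. There is a family of sets $\Gamma$ with $c\to0$ along which each of the two terms on the left of \eqref{eq:main2} is at least $C^{-1}\cE_d(c)$.
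\end{prop}

\begin{prop}\label{prop:compl}
Let $\Gamma$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] For every $x\in\overline\Omega\setminus\Gamma$,
\[
 \bigl|\lambda\E_x[\tau]-1\bigr|+\bigl\|\PP_x(X_\tau\in\cdot)-\PP_\nu(X_\tau\in\cdot)\bigr\|_{\rm TV}\le Cc\,\Phi(\dist(x,\Gamma)).
\]
\item[(b)] Let $\Gamma$ be the union of non-polar compact sets $\Gamma_1,\dots,\Gamma_N$ at mutual distance at least $\eta\in(0,1]$. Let $q_k$ be the charge $q$ computed for $\Gamma_k$ alone. Then, with constants independent of $N$,
\[
 J(\Gamma_k)=q_k\bigl(1+O(\cE_d(c)+c\,\Phi(\eta))\bigr).
\]
If $c\,\Phi(\eta)$ is small, $\PP_\nu(X_\tau\in\Gamma_k)$ therefore equals $q_k/\sum_jq_j$ with the same relative error.
\end{enumerate}
\end{prop}

\section{Holes of arbitrary shape}\label{s:proof}

Throughout this section $c$ is small enough that $\theta\le\delta_0$. We put $V=1-v$. Let $\cC=\{x\notin\overline\Omega\mid\delta(x)<5\delta_0\}$ be the exterior collar, and write $V^*(x)=V(x^*)$ on $\cC$. Let $S_t=\{x\notin\Omega\mid\delta(x)=t\}$.

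\subsection{A priori estimates}
We use the following bounds, proved in Appendix~\ref{a:int}. For $0\le t\le5\delta_0$ and $x\in\cB$,
\begin{equation}\label{eq:U}
 \int_{S_t}U^2+\int_{\cB}U^2\le Cc\,\theta,\qquad
 \int_\cB\frac{U(z)}{|x-z|^{d-1}}\,dz\le C\theta,\qquad \int_\cB U\le Cc .
\end{equation}

\begin{lem}\label{lem:V}
One has $\lambda\le Cc$, $0\le v\le C$, $\|V\|_{H^1(\Omega)}^2\le C\lambda$ and $\|V\|_{W^{1,1}(\Omega)}\le Cc$. Moreover,
\begin{equation}\label{eq:V}
 |V(x)|\le Cc\,\Phi(\dist(x,\Gamma))\quad\text{on }\overline\Omega\setminus\Gamma,\qquad
 \int_\cC|\nabla V^*|\,U\le Cc\,\theta .
\end{equation}
\end{lem}

\begin{proof}
The trial function $1-U$ gives
\begin{equation}\label{eq:ray}
 \lambda\bigl(|\Omega|-Cc\bigr)\le\int_\Omega|\nabla U|^2\le c .
\end{equation}
The killed semigroup is dominated by the Neumann semigroup $P_t$, so $v\le \exp(\lambda)P_1v\le C$ by \eqref{eq:heat}. Hence $\int|\nabla V|^2=\lambda\int v^2\le C\lambda$. As $V$ has mean zero, the Poincar\'e inequality gives the $H^1$ bound.

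By \eqref{eq:flux}, $V$ solves the Neumann problem with source $J-\lambda v\,dx$. The measure $\xi=J+\lambda v\,dx$ has mass $2\lambda|\Omega|\le Cc$, and \eqref{eq:green} yields
\[
 |V(x)|\le C\int\Phi(|x-y|)\,\xi(dy),\qquad |\nabla V(x)|\le C\int|x-y|^{1-d}\,\xi(dy).
\]
This proves the $W^{1,1}$ bound and the first part of \eqref{eq:V}.

Let $\xi'$ be the image of $\xi$ under the map that sends $y$ to $y^*$ if $\delta(y)\le6\delta_0$ and fixes the other points. The reflection is bi-Lipschitz, so $|\nabla V^*(z)|\le C\int|z-y|^{1-d}\xi'(dy)$ on $\cC$. Integrating against $U$ and using \eqref{eq:U} gives the second part.
\end{proof}

\subsection{Reflection across the boundary}
For $f\in\cH$, let $Hf$ be the orthogonal projection of $f$ onto $\cH_0^\perp$. It equals $f$ q.e. on $\hG$ and is harmonic off $\hG$. If $|f|\le1$, then
\begin{equation}\label{eq:hU}
 |Hf|\le U .
\end{equation}
Indeed, $(\pm Hf-U)_+$ lies in $\cH_0$, so it is orthogonal to $\pm Hf-U$ and hence vanishes.

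Fix a smooth function $\chi$ of $\delta$ with values in $[0,1]$, equal to $1$ for $\delta\le4\delta_0$ and to $0$ for $\delta\ge5\delta_0$. For $h=Hf$, define
\[
 h^\sharp(x)=h(x)+\chi(x)h(x^*)\quad(x\in\overline\Omega),\qquad
 R(h)=\int_\cC\delta\,|\nabla V^*|\,|\nabla h| .
\]
Points of $\cC$ with $\delta\ge2\delta_0$ are at distance at least $\delta_0$ from $\hG$. So \eqref{eq:hU} and interior estimates for harmonic functions give, for $|f|\le1$,
\begin{equation}\label{eq:far}
 |h|+|\nabla h|\le Cc\qquad\text{on }\cC\cap\{\delta\ge2\delta_0\}.
\end{equation}

\begin{lem}\label{lem:fold}
One has $c\le C\lambda$. If $f\in\cH$, $|f|\le1$ and $h=Hf$, then
\[
 \Bigl|\int f\,de-\int h^\sharp\,dJ\Bigr|\le CR(h)+Cc^2 .
\]
\end{lem}

\begin{proof}
Let $\widetilde V$ be equal to $V$ on $\overline\Omega$, to $\chi V^*$ on $\cC$, and to $0$ elsewhere. Then $\widetilde V\in\cH$ and $\widetilde V-U\in\cH_0$. Hence $c\le\int|\nabla\widetilde V|^2\le C\lambda$, and
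\[
 \int f\,de=\int\nabla U\cdot\nabla h=\int\nabla\widetilde V\cdot\nabla h
 =\int_\Omega\nabla V\cdot\nabla h+\int_\cC\nabla(\chi V^*)\cdot\nabla h .
\]
The differential of the reflection is orthogonal at points of $\partial\Omega$. A change of variables therefore gives
\[
 \int_\Omega\nabla V\cdot\nabla h^\sharp=\int_\Omega\nabla V\cdot\nabla h+\int_\cC A\nabla V^*\cdot\nabla(\chi h),
\]
with a matrix field satisfying $|A-I|\le C\delta$. The difference of the two expressions is
\[
 \int_\cC\chi\,(I-A)\nabla V^*\cdot\nabla h+\int_\cC\bigl(V^*\nabla h-hA\nabla V^*\bigr)\cdot\nabla\chi .
\]
The first integral is at most $CR(h)$ in absolute value. The second is $O(c^2)$ by \eqref{eq:far} and Lemma~\ref{lem:V}. Finally, \eqref{eq:flux} gives
\[
 \int_\Omega\nabla V\cdot\nabla h^\sharp=\int h^\sharp\,dJ-\lambda\int_\Omega vh^\sharp,
\]
and the last term is at most $Cc\int_\cB U\le Cc^2$ in absolute value.
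\end{proof}

\subsection{The weighted energy estimate}
To prove a total variation estimate we must bound $R(Hf)$ using only $\sup|f|$. This is possible when the data vanish on the part of $\hG$ outside $\overline\Omega$. Fix $f\in C_c^\infty(\cB)$ with $|f|\le1$, and put
\[
 f_n=f\,\bigl(1-n\dist(\cdot,\Omega)\bigr)_+,\qquad h_n=Hf_n .
\]

\begin{lem}\label{lem:key}
For $4/n\le s\le\delta_0$,
\begin{equation}\label{eq:sup}
 |h_n|\le CM(s)\qquad\text{q.e. on }\cC\cap\{\delta>s/2\}.
\end{equation}
Moreover $\limsup_{n\to\infty}R(h_n)\le Cc\,\theta$, with $C$ independent of $f$.
\end{lem}

\begin{proof}
Write $h=h_n$. In $\{\dist(\cdot,\Omega)>1/n\}$, the function $h$ is harmonic off $\hG$ and vanishes q.e. on $\hG$. Thus $|h|$ is subharmonic there. By \eqref{eq:hU}, at a point $x\in\cC$ with $\delta(x)>s/2$ it is bounded by the mean of $U$ over $B(x,s/4)$. This mean is at most $CM(s)$, which proves \eqref{eq:sup}.

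We split $\cC$ according to the value of $\delta$, and use repeatedly that $\|\nabla V^*\|_{L^2}\le C\sqrt c$.

\step{The region $\delta\le2/n$.}
We have $\|\nabla h\|_{L^2}\le\|\nabla f_n\|_{L^2}\le C_f\sqrt n$. The contribution to $R(h)$ is thus at most $C_fn^{-1/2}$, which tends to $0$.

\step{The region $2/n<\delta<2\theta$.}
Let $\omega=(\delta-1/n)_+\chi$ on $\cC$, and $\omega=0$ elsewhere. Then $\omega h\in\cH_0$, so $\int\nabla h\cdot\nabla(\omega h)=0$. On $\cC\cap\{\delta>1/n\}$ the function $\omega$ is smooth, and $\Delta\omega$ is bounded uniformly in $n$. Integrating by parts and using \eqref{eq:hU} and \eqref{eq:U},
\[
 \int\omega|\nabla h|^2=-\frac12\int\nabla\omega\cdot\nabla(h^2)
 =\frac12\int_{S_{1/n}}h^2+\frac12\int_{\cC\cap\{\delta>1/n\}}h^2\Delta\omega\le Cc\,\theta .
\]
In the present region $\delta\le2\omega$ and $\delta\le2\theta$. By the Cauchy--Schwarz inequality, the contribution is at most $C(\theta c)^{1/2}(c\theta)^{1/2}=Cc\,\theta$.

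\step{Dyadic layers.}
Let $s=2^{-j}\delta_0\ge\theta$ with $j\ge0$, and let $n\ge4/\theta$. Consider the layers
\[
 L=\cC\cap\{s/2<\delta<4s\},\qquad L'=\cC\cap\{s<\delta<2s\}.
\]
Write $h=g+u$ on $L$, where $g$ is harmonic in all of $L$ and $u\in H^1_0(L)$. Let $M_s=CM(s)$ be the bound in \eqref{eq:sup}. By the maximum principle $|g|\le M_s$. Also $|g|\le U$, because $U$ is superharmonic. The interior gradient estimate and the mean value inequality for $U$ then give
\begin{equation}\label{eq:g}
 s|\nabla g|\le C\min(M_s,U)\qquad\text{on }L\cap\{3s/4\le\delta\le3s\}.
\end{equation}

The function $u$ is orthogonal to $H^1_0(L)\cap\cH_0$, and $u=-g$ q.e. on $\hG\cap L$. Testing with $(\pm u-M_sU)_+$, as for \eqref{eq:hU}, shows that $|u|\le M_sU$.

Take a cutoff $\zeta$ equal to $1$ on $L'$, supported in $L\cap\{3s/4\le\delta\le3s\}$, with $|\nabla\zeta|\le C/s$. The function $\zeta^2(u+gU)$ belongs to $H^1_0(L)\cap\cH_0$. Testing $u$ against it and using Young's inequality,
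\begin{align*}
 \int\zeta^2|\nabla u|^2&\le C\int\zeta^2|\nabla(gU)|^2+C\int|\nabla\zeta|^2(u+gU)^2\\
 &\le CM_s^2\Bigl(\int|\nabla U|^2+s^{-2}\int_LU^2\Bigr)
 \le CM_s^2\Bigl(c+\frac{c\,\theta}{s}\Bigr)\le CM_s^2c .
\end{align*}
Here we used \eqref{eq:U} with the coarea formula, and then $s\ge\theta$. Together with \eqref{eq:g}, this gives
\[
 \int_{L'}\delta\,|\nabla V^*|\,|\nabla h|\le C\int_{L'}|\nabla V^*|\,U+Cc\,sM(s).
\]
The layers $L'$ are disjoint and cover $\cC\cap\{2\theta\le\delta<2\delta_0\}$ up to a null set. Since $M$ is nonincreasing, $\sum_ssM(s)\le2\theta$. By \eqref{eq:V}, the layers contribute at most $Cc\,\theta$ in total.

\step{The region $\delta\ge2\delta_0$.}
By \eqref{eq:far} and Lemma~\ref{lem:V}, the contribution is at most $Cc^2\le Cc\,\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:fold} to $f_n$. For q.e. $x\in\Gamma$ with $\delta(x)\le\delta_0$, both $x$ and $x^*$ lie in $\hG$, so $h_n^\sharp(x)=f(x)+f_n(x^*)$. For q.e. $x\in\Gamma$ with $\delta(x)>\delta_0$, estimate \eqref{eq:sup} with $s=\delta_0$ gives $h_n^\sharp(x)=f(x)+O(c)$.

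The functions $f_n$ converge boundedly and pointwise to $f\mathbf 1_{\overline\Omega}$. Moreover, for $x\in\overline\Omega$, the point $x^*$ lies in $\overline\Omega$ only if $x\in\partial\Omega$. Letting $n\to\infty$ and using Lemma~\ref{lem:key}, we obtain
\[
 \Bigl|\int_{\overline\Omega}f\,de-\int f\,(1+\mathbf 1_{\partial\Omega})\,dJ\Bigr|\le Cc\,\theta .
\]
Taking the supremum over $f$ gives $\|e|_{\overline\Omega}-(1+\mathbf 1_{\partial\Omega})J\|_{\rm TV}\le Cc\,\theta$. Dividing this signed measure by $1+\mathbf 1_{\partial\Omega}\ge1$ proves \eqref{eq:main}.

In particular $\bigl|\lambda|\Omega|-q\bigr|\le Cc\,\theta$. Since $\lambda\ge c/C$, we get $q\ge c/C$ for small $c$. Normalizing the two measures gives \eqref{eq:main2}.
\end{proof}

\subsection{Optimality of the error}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Fix $x_0\in\partial\Omega$ and take $\Gamma=\Gamma_1\cup\Gamma_2$, where
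\[
 \Gamma_1=\partial\Omega\cap\overline B(x_0,\varepsilon),\qquad\Gamma_2=\overline B(0,\varepsilon).
\]
Then $\hG=\Gamma$. Let $e_i=e|_{\Gamma_i}$ have mass $c_i$ and potential $U_i$, so that $q=c_1/2+c_2$. We have $U_i=O(c)$ on the other hole, and hence $U_i=1+O(c)$ q.e. on $\Gamma_i$. So $c_1$, $c_2$ and $c$ are all of order $\varepsilon^{d-2}$. For $\varphi\in H^1(\Omega)$, Green's formula reads
\begin{equation}\label{eq:U2}
 \int_\Omega\nabla\varphi\cdot\nabla U_2=\int\varphi\,de_2+O\bigl(c\,\|\varphi\|_{L^1(\partial\Omega)}\bigr).
\end{equation}

\step{Mean exit time.}
The function $U_1$ is harmonic off the unit sphere. A normalized spherical harmonic of degree $j$ has harmonic extensions of energy $j$ inside and $j+d-2$ outside. Therefore
\[
 2\int_\Omega|\nabla U_1|^2+(d-2)\int_{\partial\Omega}U_1^2=\int_{\R^d}|\nabla U_1|^2\le c_1 .
\]
Since $U_1(x)\ge C^{-1}c\,(|x-x_0|+\varepsilon)^{2-d}$,
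\[
 \int_{\partial\Omega}U_1^2\ge C^{-1}c^2\int_\varepsilon^1r^{2-d}\,dr\ge C^{-1}c\,\cE_d(c).
\]
Also $\int_\Omega|\nabla U_2|^2\le c_2$, and $\int_\Omega\nabla U_1\cdot\nabla U_2=O(c^2)$ by \eqref{eq:U2}. As $c=o(\cE_d(c))$ for $d\ge3$, inequality \eqref{eq:ray} yields
\[
 \lambda|\Omega|\le q\bigl(1-C^{-1}\cE_d(c)\bigr).
\]

\step{Exit point.}
By \eqref{eq:U2}, Lemma~\ref{lem:V} and the trace inequality in $W^{1,1}$, we have $\int_\Omega\nabla V\cdot\nabla U_2=c_2+O(c^2)$. By \eqref{eq:flux}, the same integral equals $J(\Gamma_2)+O(c^2)$. Hence
\[
 \PP_\nu(X_\tau\in\Gamma_2)=\frac{J(\Gamma_2)}{\lambda|\Omega|}\ge\frac{\mu(\Gamma_2)}{q}+C^{-1}\cE_d(c).\qedhere
\]
\end{proof}

\subsection{Other starting points and separated holes}

\begin{proof}[Proof of Proposition~\ref{prop:compl}]
(a) Let $p(x)=\PP_x(\tau\le1)$. By the strong Markov property and the lower bound in \eqref{eq:heat},
\[
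 C^{-1}p(x)\le\E_x[v(X_2);\,\tau\le2]=P_2v(x)-\exp(-2\lambda)\,v(x)\le C\bigl(c+|V(x)|\bigr).
\]
Lemma~\ref{lem:V} gives $\|p\|_{L^1}\le Cc$ and $p(x)\le Cc\,\Phi(\dist(x,\Gamma))$.

A bounded function $g$ with mean $\bar g$ satisfies $g-\bar g=\sum_{n\ge0}P_n(g-P_1g)$. By \eqref{eq:heat} and $v\le C$, it follows that
\begin{equation}\label{eq:osc}
 \Bigl|g(x)-\int g\,d\nu\Bigr|\le|g-P_1g|(x)+C\|g-P_1g\|_{L^1}.
\end{equation}
For $g(x)=\E_x[f(X_\tau)]$ with $|f|\le1$, the Markov property gives $|g-P_1g|\le2p$. For $g(x)=\lambda\E_x[\tau]$, it gives $|g-P_1g|\le\lambda+\|g\|_\infty p$. In the second case $\|g\|_\infty\le C$, because
\[
 \PP_x(\tau>1+t)\le C\int_\Omega\PP_y(\tau>t)\,dy\le C\exp(-\lambda t).
\]
Inserting both choices in \eqref{eq:osc} proves (a).

(b) Let $\lambda_k,v_k,V_k,c_k$ be the quantities associated with $\Gamma_k$ alone. Apply \eqref{eq:flux} for $\Gamma$ with $\varphi=V_k$, and for $\Gamma_k$ with $\varphi=v$. Adding the two identities gives
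\[
 J(\Gamma_k)=\lambda_k|\Omega|+(\lambda-\lambda_k)\int_\Omega vV_k-\int_{\Gamma\setminus\Gamma_k}V_k\,dJ .
\]
By Lemma~\ref{lem:V}, the last two terms are $O(c_kc\,\Phi(\eta))$. Theorem~\ref{thm:main} applied to $\Gamma_k$ gives $c_k\le Cq_k$ and $\lambda_k|\Omega|=q_k(1+O(\cE_d(c)))$, since $c_k\le c$.
\end{proof}

\section{Spherical and slit-like holes}\label{s:slit}

For holes close to $\partial\Omega$, the flux is about half of the total charge.

\begin{lem}\label{lem:half}
Let $\Gamma$ be as in Theorem~\ref{thm:main}, and assume that $\Gamma\subset\{\delta\le t\}$ with $t\le\delta_0$. For $f\in C_c^\infty(\cB)$,
\[
 \Bigl|\int f\,de-2\int f\,dJ\Bigr|\le C_f\,c\,(t+\theta).
\]
In particular, $\lambda|\Omega|$ and $q$ both equal $\frac c2(1+O(t+\theta))$.
\end{lem}

\begin{proof}
We may assume that $|f|\le1$. Let $h=Hf=H(fU)$. Then $\|\nabla h\|_{L^2}^2\le\|\nabla(fU)\|_{L^2}^2\le C_fc$, so the region $\delta\le2t$ contributes at most $C_f\,tc$ to $R(h)$. At a point $x\in\cC$ with $\delta(x)>2t$, both $h$ and $U$ are harmonic in $B(x,\delta(x)/2)$. Thus $\delta|\nabla h|\le CU$ there, and this region contributes at most $Cc\,\theta$ by \eqref{eq:V}. Since $|h^\sharp-2f|\le C_ft$ q.e. on $\Gamma$, Lemma~\ref{lem:fold} concludes.
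\end{proof}

Let $K\subset\R^m$ be either the closed unit ball (\emph{solid} holes) or its equatorial disc $\{|z|\le1,\ z_m=0\}$ (\emph{flat} holes). For $m\ge3$ let $\gamma_m$ be the capacity of $K$ in $\R^m$. By the classical formula for ellipsoids,
\begin{equation}\label{eq:gamma}
 \gamma_m=(m-2)|\mathbb S^{m-1}|\ \ \text{(solid)},\qquad
 \gamma_m=\frac{2|\mathbb S^{m-1}|}{\mathrm B(\frac12,\frac m2-1)}\ \ \text{(flat)},
\end{equation}
where $\mathrm B$ is the Beta function. For $m=2$ we put $\gamma_2=2\pi$ in both cases.

\subsection{Spherical holes}

\begin{cor}\label{cor:sph}
Let $d\ge3$, and let $x_1,\dots,x_N\in\partial\Omega$ be fixed and distinct. Let the $\Gamma_k$ be the half-balls $\overline B(x_k,r_k)\cap\overline\Omega$, or the closed geodesic discs of radii $r_k$ centred at $x_k$. Put $\overline K=\sum_jr_j^{d-2}$. As $\overline K\to0$, with no restriction on the ratios of the radii,
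\begin{align*}
 \E_\nu[\tau]&=\frac{2|\Omega|}{\gamma_d\overline K}\bigl(1+O(\cE_d(\overline K))\bigr),\\
 \PP_\nu(X_\tau\in\Gamma_k)&=\frac{r_k^{d-2}}{\overline K}\bigl(1+O(\cE_d(\overline K))\bigr).
\end{align*}
The constants may depend on the points $x_k$.
\end{cor}

\begin{proof}
The double of a half-ball lies between two balls of radii $r_k\pm Cr_k^2$. A geodesic disc is the image of a flat disc under a $(1+Cr_k)$-bi-Lipschitz map, which changes Newtonian energies by a factor $1+O(r_k)$. In both cases $c_k=\gamma_dr_k^{d-2}(1+O(r_k))$. Now apply Lemma~\ref{lem:half} to each $\Gamma_k$, and then Proposition~\ref{prop:compl}(b).
\end{proof}

\subsection{Slit-like holes}
Let $\Sigma\subset\partial\Omega$ be a compact smooth submanifold, possibly with boundary, of dimension $d-m$ with $2\le m\le d-1$. Extend it slightly to a submanifold $\Sigma'\subset\partial\Omega$ without boundary. For $y\in\Sigma'$, let $z=(z',z_m)$, where $z'\in T_y\partial\Omega$ is normal to $\Sigma'$ and $z_m\in\R$. With $n$ the outward normal, define
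\[
 \Psi(y,z)=y'+z_m\,n(y'),\qquad y'=\exp_y^{\partial\Omega}(z').
\]
These are coordinates near $\Sigma$ in which the reflection is $z_m\mapsto-z_m$. In a local orthonormal frame, the Euclidean metric equals $dy^2+dz^2$ up to a factor $1+O(|z|)$.

Let $a\ge0$ be continuous on $\Sigma'$ and positive almost everywhere on $\Sigma$. A family of compact sets $\Gamma_w\subset\overline\Omega$ is a \emph{slit of profile} $(K,a)$ if, for every $\epsilon>0$ and all sufficiently small $w$,
\begin{align*}
 \hG_w&\supset\{\Psi(y,z)\mid y\in\Sigma,\ a(y)>\epsilon,\ z\in w(a(y)-\epsilon)K\},\\
 \hG_w&\subset\{\Psi(y,z)\mid\dist(y,\Sigma)\le\epsilon,\ z\in w(a(y)+\epsilon)K\}.
\end{align*}
The filled spheroids of \cite{Car} are solid slits along an arc of length $2\ell$, with $a(s)=(1-s^2/\ell^2)_+^{1/2}$. Put $\Lambda(w)=w^{m-2}$ if $m\ge3$ and $\Lambda(w)=1/|\log w|$ if $m=2$.

\begin{prop}\label{prop:slit}
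As $w\to0$, the measures $J/\Lambda(w)$ converge weakly to $\frac12\gamma_m\,a^{m-2}\,dy$ on $\Sigma$. Hence
\[
 \E_\nu[\tau]\sim\frac{2|\Omega|}{\gamma_m\Lambda(w)\int_\Sigma a^{m-2}},
\]
and $X_\tau$ converges in law to the probability measure on $\Sigma$ with density proportional to $a^{m-2}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:half}, it suffices to prove that $e/\Lambda(w)$ converges weakly to $\gamma_ma^{m-2}dy$.

\step{Upper bound.}
Fix $\epsilon>0$. Choose a smooth function $b$ with $a+\epsilon\le b\le a+2\epsilon$. Choose a cutoff $0\le\zeta\le1$ on $\Sigma'$, equal to $1$ within distance $\epsilon$ of $\Sigma$ and to $0$ beyond distance $2\epsilon$.

If $m\ge3$, take $\phi\in C_c^\infty(\R^m)$ depending only on $(|z'|,z_m)$, equal to $1$ on $K$, with energy at most $\gamma_m+\epsilon$. The function $\zeta(y)\phi(z/(wb(y)))$ equals $1$ on $\hG_w$. Its $y$-derivatives are bounded and supported in a set of volume $O(w^m)$. Its energy is thus at most $w^{m-2}\bigl((\gamma_m+\epsilon)\int\zeta^2b^{m-2}+o(1)\bigr)$.

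If $m=2$, fix a small $\eta>0$ and use instead
\[
 \zeta(y)\min\Bigl(1,\frac{\log_+(\eta/|z|)}{\log(\eta/(w\max b))}\Bigr),
\]
whose energy is $\Lambda(w)(2\pi\int\zeta^2+o(1))$. Letting $\epsilon\to0$, we obtain in both cases
\begin{equation}\label{eq:up}
 \limsup_{w\to0}\frac c{\Lambda(w)}\le\gamma_m\int_\Sigma a^{m-2}.
\end{equation}
In particular $c\to0$ and $\theta\to0$.

\step{Lower bound.}
Let $f\in C_c^\infty(\cB)$. Only the values of $f$ near $\Sigma$ matter, so we may assume that $f$ is supported in $\{|z|<\eta\}$. By \eqref{eq:U},
\[
 \int f^2de=\int\nabla U\cdot\nabla(f^2U)=\int|\nabla(fU)|^2-\int U^2|\nabla f|^2=\int|\nabla(fU)|^2+o(c).
\]
To bound the last integral from below, we may replace $U$ by a smooth function equal to $1$ on $\hG_w$, since $U$ is a limit of such functions in $\cH$.

Fix $y\in\Sigma$ with $a(y)>\epsilon$. On the slice above $y$, the function $|fU|$ vanishes for $|z|\ge\eta$, and it is at least $|f(y)|-C_fw$ on $w(a(y)-\epsilon)K$. The capacity of $rK$ relative to the ball of radius $\eta$ is at least $\gamma_mr^{m-2}$ if $m\ge3$. If $m=2$, it is equivalent to $2\pi/|\log r|$ as $r\to0$. Keeping only the $z$-derivatives and applying Fatou's lemma in $y$,
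\[
 \liminf_{w\to0}\frac1{\Lambda(w)}\int f^2de\ge(1-C\eta)\,\gamma_m\int_{\Sigma\cap\{a>\epsilon\}}f^2(a-\epsilon)^{m-2}.
\]

\step{Conclusion.}
Let $\epsilon,\eta\to0$. Every weak limit point of $e/\Lambda(w)$ dominates $\gamma_ma^{m-2}dy$. By \eqref{eq:up} its mass is no larger, so the two measures are equal.
\end{proof}

For a spheroidal slit in dimension $d\ge4$, this gives
\[
 \E_\nu[\tau]\sim\frac{2|\Omega|}{(d-3)\,|\mathbb S^{d-2}|\;\ell\,\mathrm B(\frac12,\frac{d-1}2)}\;w^{-(d-3)}.
\]
For a slit shrinking to a surface $\Sigma$ in dimension four, it gives $\E_\nu[\tau]\sim|\Omega||\log w|/(\pi|\Sigma|)$.

\begin{rema}
Proposition~\ref{prop:slit} evaluates the electrostatic problem to leading order only. The reduction to that problem can be more accurate than $\cE_d(c)$. Consider a slit along a curve in $\R^3$, and let $s\ge\sqrt w$. Then
\[
 e(\overline B(x,s))\le\Capa\bigl(\hG_w\cap\overline B(x,s)\bigr)\le\frac{Cs}{\log(s/w)}\le Ccs,
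\]
with $C$ depending on the slit. Hence $M(s)\le Cc(1+|\log s|)$ for these $s$, and $\theta=O(1/|\log w|)$. This is the order of the error in \cite{Car}.
\end{rema}

\section{Tubular holes}\label{s:tube}

Tubes change the domain, so Theorem~\ref{thm:main} does not apply. We use barriers instead. The geometry is that of \cite{Car}, in any dimension $d\ge3$.

Fix distinct points $x_1,\dots,x_N\in\partial\Omega$ with outward normals $n_k$. Fix lengths $L_k>0$ and smooth bounded domains $\mathcal D_k\subset T_{x_k}\partial\Omega$ containing the origin. Write $x=x_k+\rho+sn_k$ with $\rho\in T_{x_k}\partial\Omega$. Near $x_k$, the domain $\Omega$ is $\{s<b_k(\rho)\}$, where $b_k(\rho)=O(|\rho|^2)$. For radii $r_k>0$, let
\[
 T_k=\{\rho\in r_k\mathcal D_k,\ b_k(\rho)\le s<L_k\},\qquad
 \Gamma_k=\{\rho\in r_k\overline{\mathcal D_k},\ s=L_k\}.
\]
We assume that the closed tubes are disjoint and meet $\overline\Omega$ only at their mouths $\{s=b_k(\rho)\}$. Put $D=\Omega\cup\bigcup_kT_k$, $\Gamma=\bigcup_k\Gamma_k$ and $\bar r=\max_kr_k$. In this section, constants may depend on all the data except the radii.

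\begin{thm}\label{thm:tube}
For $\bar r$ small enough, every $k$ and every Borel set $A\subset\Gamma_k$ of surface measure $|A|$,
\[
 J(A)=\frac{|A|}{L_k}\bigl(1+O(\bar r)\bigr).
\]
In particular, with $K_k=r_k^{d-1}|\mathcal D_k|/L_k$,
\[
 \E_\nu[\tau]=\frac{|\Omega|}{\sum_jK_j}\bigl(1+O(\bar r)\bigr),\qquad
 \PP_\nu(X_\tau\in\Gamma_k)=\frac{K_k}{\sum_jK_j}\bigl(1+O(\bar r)\bigr).
\]
\end{thm}

\begin{proof}
\emph{Away from the tubes.}
The trial function equal to $1$ on $\Omega$ and to $\min(1,2-2s/L_k)$ on $T_k$ gives $\lambda\le C\bar r^{d-1}$. Let $\bar v\le C$ be the mean of $v$ over $\Omega$. The Poincar\'e inequality in $\Omega$, and the one-dimensional inequality along each tube, where $v$ vanishes at the end, give
\[
 \int_\Omega(v-\bar v)^2+\sum_k\int_{T_k}v^2\le C\int_D|\nabla v|^2=C\lambda\int_Dv^2 .
\]
Hence $\int_Dv^2\le C$. From $\int_Dv=|D|$ we then get $\bar v=1+O(\bar r^{d-1})$. Since $d\ge3$, it follows that $\|v-1\|_{L^2(\Omega)}\le C\bar r^{(d-1)/2}\le C\bar r$.

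Fix a small $\eta\in(0,1)$, independent of the radii. Near $Z_k=\overline\Omega\cap\partial B(x_k,\eta)$, the function $v$ satisfies the homogeneous Neumann condition. Local elliptic estimates give
\begin{equation}\label{eq:Z}
 |v-1|\le C\bar r\qquad\text{on }Z_k .
\end{equation}

\step{Comparison principle.}
Fix $k$, take $x_k$ as the origin, and write $L=L_k$ and $r=r_k$. Let $D_k=(\Omega\cap B(0,\eta))\cup T_k$. Call $W\in H^1(D_k)$ a \emph{supersolution} if $\int\nabla W\cdot\nabla\varphi\ge0$ for all $\varphi\ge0$ in $H^1(D_k)$ vanishing on $\Gamma_k\cup Z_k$. This notion is local and stable under taking minima. A supersolution that is nonnegative on $\Gamma_k\cup Z_k$ is nonnegative in $D_k$.

On the rest of $\partial D_k$, we have $n\cdot n_k=0$ along the tube and $n\cdot n_k>0$ along $\partial\Omega$. In particular, the coordinate $s$ is a supersolution.

\step{Upper bound.}
Let $W=W_0-\frac12(s-1)^2$, with the constant $W_0$ chosen so that $0\le W\le C$ on $D_k$. Then $-\Delta W=1$, and $\partial_nW\ge0$ outside $\Gamma_k\cup Z_k$. Put $v_\infty=\sup_{D_k}v$, which is finite by Appendix~\ref{a:green}. By \eqref{eq:Z} and comparison, $v\le1+C\bar r+\lambda v_\infty W$. Hence $v_\infty\le1+C\bar r$.

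A second comparison, in the straight cylinder $T_k\cap\{s>r\}$, gives
\begin{equation}\label{eq:vup}
 v\le v_\infty\frac{L-s}{L-r}+\frac{\lambda v_\infty}2(s-r)(L-s)\le(1+C\bar r)\frac{L-s}L .
\end{equation}

\step{Lower bound.}
Let $P(x)=|x|^{-1/2}(1+\beta s/|x|)$. Since $-\Delta|x|^{-1/2}\ge\frac14|x|^{-5/2}$ for $d\ge3$, we can fix $\beta\in(0,\frac12]$, depending only on $d$, such that $-\Delta P\ge0$ away from the origin. On $\partial\Omega$ we have $x\cdot n=O(|x|^2)$ and $s=O(|x|^2)$, so
\[
 \partial_nP=\beta|x|^{-3/2}+O(|x|^{-1/2})>0\qquad\text{for }0<|x|\le\eta,
\]
provided $\eta$ was chosen small enough. Also $\frac12\le|x|^{1/2}P\le\frac32$.

Choose $\varrho=C_1r$ so that the mouth lies in $B(0,\varrho/2)$, and set
\[
 \phi_1=s+200\varrho,\qquad\phi_2=500\,\varrho^{3/2}P .
\]
On $|x|=\varrho$ we have $\phi_1\le201\varrho<250\varrho\le\phi_2$. On $|x|=100\varrho$ we have $\phi_2\le75\varrho<100\varrho\le\phi_1$. Hence
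\[
 \phi=\begin{cases}
 \phi_1&\text{in }T_k\cup(\Omega\cap\{|x|\le\varrho\}),\\
 \min(\phi_1,\phi_2)&\text{in }\Omega\cap\{\varrho\le|x|\le100\varrho\},\\
 \phi_2&\text{in }\Omega\cap\{100\varrho\le|x|<\eta\}
 \end{cases}
\]
is a positive supersolution, equal to $L+200\varrho$ on $\Gamma_k$. The function $v$ is also a supersolution. By \eqref{eq:Z} and comparison, $v\ge(1-C\bar r)\bigl(1-\phi/(L+200\varrho)\bigr)$ in $D_k$. In the tube this reads
\begin{equation}\label{eq:vlow}
 v\ge(1-C\bar r)\frac{L-s}L .
\end{equation}

\step{Conclusion.}
Let $f\ge0$ be smooth on $r\overline{\mathcal D_k}$. Apply \eqref{eq:flux} with $\varphi=f(\rho)(1-(L-s)/t)_+$ in $T_k$ and $\varphi=0$ elsewhere. As $t\to0$,
\[
 \int_{\Gamma_k}f\,dJ=\frac1t\int_{r\mathcal D_k}f(\rho)\,v(\rho,L-t)\,d\rho+o(1).
\]
By \eqref{eq:vup} and \eqref{eq:vlow}, the left-hand side lies between $(1\pm C\bar r)L^{-1}\int f$. This proves the first claim. The others follow because $J(\Gamma)=\lambda|D|$ and $|D|=|\Omega|+O(\bar r^{d-1})$.
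\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:flux}}\label{a:flux}
The process $X$ is associated with the regular Dirichlet form $\int_D\nabla u\cdot\nabla u'$ on $H^1(D)$ \cite{BH}. For $\alpha>0$ and bounded $\varphi\in H^1(D)$, put $h(x)=\E_x[\exp(-\alpha\tau)\varphi(X_\tau)]$. By \cite[Theorem 4.3.1]{FOT}, $h\in H^1(D)$ and $h=\varphi$ q.e. on $\Gamma$. Moreover, $h$ is orthogonal to the functions vanishing q.e. on $\Gamma$, for the scalar product $\int\nabla u\cdot\nabla u'+\alpha\int uu'$. Therefore
\[
 \int\nabla v\cdot\nabla h=-\alpha\int vh,\qquad
 \int\nabla v\cdot\nabla(\varphi-h)=\lambda\int v(\varphi-h).
\]
Adding these identities gives
\[
 \E_\nu[\exp(-\alpha\tau)\varphi(X_\tau)]=\frac{1}{(\lambda+\alpha)|D|}\Bigl(\lambda\int v\varphi-\int\nabla v\cdot\nabla\varphi\Bigr).
\]
The choice $\varphi=1$ shows that $\tau$ is exponential with parameter $\lambda$. The product form gives independence, and the limit $\alpha\to0$ gives \eqref{eq:flux}. Finally, $J$ charges no polar set because the process does not visit such sets.\qed

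\section{On the Neumann heat kernel and Green function}\label{a:green}
In a bounded Lipschitz domain, the Neumann semigroup $P_t$ has a continuous, strictly positive kernel $p_t$ on $\overline D\times\overline D$ \cite{BH}. In particular, $v$ is bounded. Let $\lambda_{\rm N}>0$ be the Neumann spectral gap of $\Omega$. Then, for $t\ge1$ and $g$ of mean zero,
\begin{equation}\label{eq:heat}
 C^{-1}\le p_t\le C,\qquad\|P_tg\|_{L^\infty}\le C\exp(-\lambda_{\rm N}t)\,\|g\|_{L^1}.
\end{equation}
The zero-mean Neumann Green function $G$ of the smooth domain $\Omega$ satisfies the classical bounds
\begin{equation}\label{eq:green}
 |G(x,y)|\le C\,\Phi(|x-y|),\qquad|\nabla_xG(x,y)|\le C|x-y|^{1-d}.
\end{equation}
See \cite{KLS,Shen}, whose normalization of $G$ differs from ours by smooth functions. Testing \eqref{eq:flux} with $\varphi=\int G(\cdot,y)\psi(y)\,dy$ for $\psi\in C_c^\infty(\Omega)$ gives the representation
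\[
 V=\int G(\cdot,y)\,(J-\lambda v\,dx)(dy)
\]
used in Lemma~\ref{lem:V}.

\section{Estimates of the integrals}\label{a:int}
We prove \eqref{eq:U}. Let $k(r)=\int_0^1\Phi(\max(r,s))\,ds$. By \eqref{eq:theta},
\begin{equation}\label{eq:k}
 \int k(|x-y|)\,e(dy)\le\theta\qquad(x\in\cB).
\end{equation}
We claim that, for $x,y\in\cB$, $r=|x-y|$ and $0\le t\le5\delta_0$,
\begin{equation}\label{eq:conv}
 \int_{S_t}\Phi(|x-z|)\,\Phi(|y-z|)\,d\sigma(z)+\int_\cB\frac{\Phi(|y-z|)}{|x-z|^{d-1}}\,dz\le Ck(r).
\end{equation}
Note that the surface measure of $S_t$ in any ball of radius $s$ is at most $Cs^{d-1}$.

If $d=2$, both integrals are bounded by H\"older's inequality, and $k\ge1$. If $d\ge3$, the balls $B(x,r/2)$ and $B(y,r/2)$ contribute at most $Cr\Phi(r)$ to each integral. Outside these balls, $|x-z|$ and $|y-z|$ are comparable, and the contribution is at most $C\int_{r/2}^{\operatorname{diam}\cB}\Phi(s)\,ds$. Now $k(r)=r\Phi(r)+\int_r^1\Phi$ for $r\le1$, and $k$ is bounded below on bounded sets. This proves \eqref{eq:conv}.

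On $\cB$ we have $U(z)\le C\int\Phi(|y-z|)\,e(dy)$, which gives $\int_\cB U\le Cc$. The other bounds in \eqref{eq:U} follow from \eqref{eq:conv}, \eqref{eq:k} and Fubini's theorem. For $\int_\cB U^2$ one also uses that $\Phi(r)\le Cr^{1-d}$ on bounded sets.\qed

\end{document}
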